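\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exAux}[theorem]{Example}
\newenvironment{example}{\begin{exAux} \rm}{\end{exAux}}
\newtheorem{Def}[theorem]{Definition}
\newenvironment{definition}{\begin{Def} \rm}{\end{Def}}
\newtheorem{Note}[theorem]{Note}
\newenvironment{note}{\begin{Note} \rm}{\end{Note}}
\newtheorem{Problem}[theorem]{Problem}
\newenvironment{problem}{\begin{Problem} \rm}{\end{Problem}}
\newcommand{\qed}{\hfill\mbox{$\Box$}}
\newenvironment{proof}{\medskip\noindent{\bf Proof.\ }}{\qed\medskip}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of {#1}.\ }}{\qed\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\text{\rm Mat}}
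\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\vphi}{\varphi}
\renewcommand{\th}{\theta}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Leonard pairs having TD-TD form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\begin{center}
{\bf Abstract}
\end{center}
Let $\F$ be an algebraically closed field of any characteristic and let $d \geq 3$.
We determine the Leonard pairs in $\Mat_{d+1}(\F)$ that consist of two irreducible
tridiagonal matrices. They form four families.
Nomura treated the case in which all diagonal entries vanish;
we impose no condition on the diagonal.
For each of the thirteen types of Leonard pair, we decide exactly which pairs can be
represented by two such matrices.
Outside the Krawtchouk type there are at most twelve such representations,
up to conjugation by a diagonal matrix.
\end{quote}

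\section{Introduction}

We work over an algebraically closed field $\F$ of arbitrary characteristic.
Let $d \geq 3$ be an integer and let $V$ be an $\F$-vector space of dimension $d+1$.
We write $\Mat_{d+1}(\F)$ for the algebra of matrices over $\F$ whose rows and columns
are labelled $0,1,\ldots,d$.
Such a matrix is called {\em irreducible tridiagonal} if its $(i,j)$-entry is zero for
$|i-j|>1$ and nonzero for $|i-j|=1$.

\begin{definition} (See \cite[Definition 1.1]{T:Leonard}.) \label{def:LP}
Two linear maps $A,A^*$ from $V$ to $V$ form a {\em Leonard pair on $V$} if
\begin{itemize}
\item[(i)] in some basis of $V$, $A$ is irreducible tridiagonal and $A^*$ is diagonal;
\item[(ii)] in some basis of $V$, $A^*$ is irreducible tridiagonal and $A$ is diagonal.
\end{itemize}
When $V=\F^{d+1}$ we speak of a {\em Leonard pair in $\Mat_{d+1}(\F)$}.
The star is only a label and does not indicate an adjoint.
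\end{definition}

The general theory can be found in \cite{T:Leonard, T:qRacah, T:array, T:survey, TV}.
The following problem of Terwilliger is the subject of Nomura's paper \cite{N:zero}.

\begin{problem} (See \cite[Problem 36.16]{T:survey}.) \label{prob:zero}
Determine the Leonard pairs in $\Mat_{d+1}(\F)$ whose two members are irreducible
tridiagonal and have zero diagonal.
\end{problem}

Nomura proved that a Leonard pair $A,A^*$ can be represented by such matrices exactly
when it is isomorphic to its {\em opposite} $-A,-A^*$, and he listed the matrices
\cite[Theorems 1.8, 1.17]{N:zero}.
Here we solve the problem that results from dropping the condition on the diagonal.

\begin{problem} (Compare \cite[Section 36]{T:survey}.) \label{prob}
Determine the Leonard pairs in $\Mat_{d+1}(\F)$ whose two members are irreducible
tridiagonal.
\end{problem}

Some terminology is needed for the answer.

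\begin{definition} \label{def:TDTD}
A {\em TD-TD pair} is an ordered pair $B,B^*$ of irreducible tridiagonal matrices in
$\Mat_{d+1}(\F)$. It is {\em normalized} if every subdiagonal entry of $B$ is $1$.
We then name the entries as follows:
\begin{equation} \label{eq:TDTD}
\begin{aligned}
 B_{i,i-1}&=1, \qquad & B_{i,i}&=a_i, \qquad & B_{i-1,i}&=z_i, \\
 B^*_{i,i-1}&=x_i, & B^*_{i,i}&=b_i, & B^*_{i-1,i}&=y_iz_i .
\end{aligned}
\end{equation}
A {\em TD-TD form} of a Leonard pair $A,A^*$ is a normalized TD-TD pair that represents
$A,A^*$ in some basis.
\end{definition}

Every TD-TD pair is conjugate, by a diagonal matrix, to exactly one normalized TD-TD pair.
Problem \ref{prob} therefore asks for all TD-TD forms of all Leonard pairs.

\begin{note} \label{note:ops}
Reading a basis backwards and normalizing turns a TD-TD form into another one, its
{\em reverse}. Exchanging $x_i$ and $y_i$ for all $i$ also gives a TD-TD form, its
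{\em transpose}; see Lemma \ref{lem:perp}.
An {\em affine transformation} replaces $A,A^*$ by $\xi A+\zeta I$, $\xi^*A^*+\zeta^*I$
with $\xi\xi^*\neq 0$. It does not change the set of bases in which both maps are
irreducible tridiagonal.
\end{note}

There are thirteen types of Leonard pair \cite{T:array}.
An affine transformation brings any Leonard pair to the {\em standard form} of
Section \ref{sec:closed}, where the types and the scalars $c,\nu,\sigma,\sigma^*,\tau$
are defined. Our first main result says when a TD-TD form exists.

\begin{theorem} \label{thm:main}
Let $A,A^*$ be a Leonard pair on $V$ in standard form.
\begin{itemize}
\item[\rm (i)]
For the $q$-Racah and Krawtchouk types, a TD-TD form always exists.
\item[\rm (ii)]
For the $q$-Hahn and dual $q$-Hahn types, a TD-TD form exists if and only if the
determinants $D_1,\ldots,D_d$ of Proposition \ref{prop:sym} are all nonzero.
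\item[\rm (iii)]
For the Racah type, a TD-TD form exists if and only if $\nu^2 \neq j^2h^{*2}$ for
$0 \leq j \leq d-1$.
\item[\rm (iv)]
For the Bannai/Ito type, a TD-TD form exists if and only if
$2\tau \notin \{1-d,3-d,\ldots,d-1\}$.
\item[\rm (v)]
For the orphan type, a TD-TD form exists if and only if $\sigma+\sigma^* \notin \{0,1\}$.
\item[\rm (vi)]
For the Hahn type, the dual Hahn type, and the four $q$-Krawtchouk types, no TD-TD form
exists.
\end{itemize}
\end{theorem}

Section \ref{sec:list} exhibits four families of TD-TD forms.
Our second main result says that there are no others.

\begin{theorem} \label{thm:main2}
Let $A,A^*$ be a Leonard pair on $V$ in standard form.
Its TD-TD forms are exactly those provided for it by Propositions
\ref{prop:Kraw}--\ref{prop:sym}, together with their reverses and transposes.
Their number is infinite for the Krawtchouk type, between $2$ and $12$ for the
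$q$-Racah type, and either $0$ or $2$ for every other type.
\end{theorem}

The first three families come from known constructions.
The one in Proposition \ref{prop:Kraw} comes from $\mathfrak{sl}_2$; see \cite{NT:Kraw}.
The one in Proposition \ref{prop:compact} is the compact form of Ito, Rosengren and
Terwilliger \cite[Section 17]{IRT}, who work with $q$ not a root of unity;
tridiagonal realizations of this kind in $U_q(\mathfrak{sl}_2)$ go back to Granovskii and
Zhedanov \cite{GZ}. Theorem \ref{thm:main}(i) is thus essentially known.
The family in Proposition \ref{prop:triple} uses an eigenbasis of a third operator, as in
the theory of Leonard triples \cite{Brown, Cur, GWH, Huang}.
What we add is the completeness of the list, the resulting criteria (ii)--(vi), and the
fourth family, of which we know only the zero-diagonal case
\cite[Proposition 7.5]{N:zero} to have appeared before.
A related classification, for the $q$-oscillator algebra, is in \cite{TVZ}.

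The fourth family arises by orthogonalizing a sequence $v,Av,\ldots,A^dv$.
We express its entries by explicit Hankel determinants and claim no product formula for
them. These determinants can vanish (Example \ref{ex:Hahn}), but in the situation of
Theorem \ref{thm:main}(ii) they seldom do.

\begin{proposition} \label{prop:generic}
Among the Leonard pairs of $q$-Hahn or dual $q$-Hahn type with prescribed eigenvalue and
dual eigenvalue sequences, only finitely many isomorphism classes lack a TD-TD form.
\end{proposition}

We record two further consequences. The first concerns Problem \ref{prob:zero}.

\begin{corollary} \label{cor:zero}
If a Leonard pair is isomorphic to its opposite and is not of Krawtchouk type, then in
every one of its TD-TD forms both matrices have zero diagonal.
\end{corollary}

A Leonard pair $A,A^*$ has {\em LB-TD form} if, in some basis, $A$ is lower bidiagonal with
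subdiagonal entries $1$ and $A^*$ is irreducible tridiagonal.
The next statement is due to Nomura \cite{N:LBTD} when $q$ is not a root of unity; for
the Racah and Krawtchouk types see also \cite{Aln}.

\begin{corollary} \label{cor:LBTD}
A Leonard pair has LB-TD form if and only if its type is not one of the six in
Theorem \ref{thm:main}{\rm (vi)}.
\end{corollary}

Our method is to split a TD-TD form into two flags, to classify the flags that can occur,
and then to decide which two of them are opposite.
Describing bases by opposite flags is an idea used by Terwilliger in \cite{T:24}.
As in \cite{N:LBTD, N:zero}, the constraints come from the Askey--Wilson relations and the
split basis. For $q$ not a root of unity, the list of flags in Lemma \ref{lem:flagsI}
could also be extracted from \cite{N:LBTD}. Our proof does not depend on that paper.

Here is the plan.
Sections \ref{sec:LS} and \ref{sec:closed} contain background, Section \ref{sec:list}
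lists the four families, and Section \ref{sec:AW} states the Askey--Wilson relations.
The flags are introduced in Section \ref{sec:flags}, constrained in Section \ref{sec:eval},
and constructed in Section \ref{sec:construct}.
Sections \ref{sec:Kraw}--\ref{sec:triple} establish the four families.
The two theorems are proved in Section \ref{sec:proofmain}, and the remaining statements
in Section \ref{sec:cor}.

\section{Leonard systems}
\label{sec:LS}

From now on $A,A^*$ is a Leonard pair on $V$. Each of $A,A^*$ has $d+1$ distinct
eigenvalues \cite[Lemma 1.3]{T:Leonard}.
Order the eigenvalues $\th_i$ of $A$ and $\th^*_i$ of $A^*$, with eigenprojections
$E_i$ and $E^*_i$, so that $E_iA^*E_j$ and $E^*_iAE^*_j$ are zero for $|i-j|>1$ and
nonzero for $|i-j|=1$. The sequence
$\Phi=(A,\{E_i\}_{i=0}^d,A^*,\{E^*_i\}_{i=0}^d)$ is then called a {\em Leonard system},
with {\em eigenvalue sequence} $\{\th_i\}$ and {\em dual eigenvalue sequence} $\{\th^*_i\}$.
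Reversing the order of the $E_i$ gives a Leonard system $\Phi^\Downarrow$, and exchanging
starred and unstarred objects gives a Leonard system $\Phi^*$.

\begin{lemma} {\rm (See \cite[Theorems 1.11, 3.2]{T:Leonard}.)} \label{lem:split}
There are a basis $\{u_i\}_{i=0}^d$ of $V$ and unique scalars $\{\vphi_i\}_{i=1}^d$ with
\[
 Au_i=\th_iu_i+u_{i+1}, \qquad A^*u_i=\th^*_iu_i+\vphi_iu_{i-1} \qquad (0\leq i\leq d),
\]
where $u_{-1}=u_{d+1}=0$. The system $\Phi^*$ gives the same scalars $\vphi_i$.
\end{lemma}

We call $\{u_i\}$ a {\em split basis} and $\{\vphi_i\}$ the {\em first split sequence}.
The first split sequence of $\Phi^\Downarrow$ is written $\{\phi_i\}$.
The sequences $\{\th_i\},\{\th^*_i\},\{\vphi_i\},\{\phi_i\}$ make up the
{\em parameter array} of $\Phi$. Put
$\vartheta_i=\sum_{\ell=0}^{i-1}(\th_\ell-\th_{d-\ell})/(\th_0-\th_d)$.

\begin{lemma} {\rm (See \cite[Theorem 1.9]{T:Leonard}.)} \label{lem:classify}
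Isomorphism classes of Leonard systems correspond bijectively, through their parameter
arrays, to the sequences with the following properties.
\begin{itemize}
\item[\rm (i)] The $\th_i$ are distinct, the $\th^*_i$ are distinct, and all
$\vphi_i,\phi_i$ are nonzero.
\item[\rm (ii)] For $1\leq i\leq d$,
\[
 \vphi_i=\phi_1\vartheta_i+(\th^*_i-\th^*_0)(\th_{i-1}-\th_d), \qquad
 \phi_i=\vphi_1\vartheta_i+(\th^*_i-\th^*_0)(\th_{d-i+1}-\th_0).
\]
\item[\rm (iii)] There is a scalar $\beta$ such that
$\th_{i-2}-\th_{i+1}=(\beta+1)(\th_{i-1}-\th_i)$ and
$\th^*_{i-2}-\th^*_{i+1}=(\beta+1)(\th^*_{i-1}-\th^*_i)$ for $2\leq i\leq d-1$.
\end{itemize}
\end{lemma}

The scalar $\beta$ is the {\em fundamental parameter}. Since $\th_0\neq\th_3$, we have
$\beta\neq-1$.

\begin{lemma} {\rm (See \cite[Corollary 5.5 and the proof of Theorem 6.1]{T:qRacah}.)}
\label{lem:form}
The maps $A,A^*$ generate $\text{\rm End}(V)$, and both are self-adjoint for some
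nondegenerate symmetric bilinear form on $V$.
\end{lemma}

\begin{lemma} {\rm (See \cite[Section 17]{T:qRacah}.)} \label{lem:TDD}
Take a basis of $V$ whose $i$th vector lies in $E^*_iV$, scaled so that the subdiagonal
entries of $A$ are $1$. The diagonal and superdiagonal entries of $A$ are
\begin{align}
 a_i&=\th_i+\frac{\vphi_i}{\th^*_i-\th^*_{i-1}}+\frac{\vphi_{i+1}}{\th^*_i-\th^*_{i+1}},
 \label{eq:ai} \\
 z_i&=\vphi_i\phi_i\,
 \frac{\prod_{\ell<i-1}(\th^*_{i-1}-\th^*_\ell)\,\prod_{\ell>i}(\th^*_i-\th^*_\ell)}
      {\prod_{\ell<i}(\th^*_i-\th^*_\ell)\,\prod_{\ell>i-1}(\th^*_{i-1}-\th^*_\ell)},
 \label{eq:zi}
\end{align}
where $0\leq \ell\leq d$ and the terms containing $\vphi_0$ or $\vphi_{d+1}$ are omitted.
\end{lemma}

\section{Parameter arrays in closed form}
\label{sec:closed}

\begin{lemma} \label{lem:closed}
After an affine transformation, the parameter array is as in one of the following cases.
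\begin{itemize}
\item[\rm (I)] $\beta=q+q^{-1}\neq\pm2$. With $N_i=(q^i-1)(q^{d-i+1}-1)$,
\begin{align*}
 \th_i&=\mu q^i+hq^{d-i}, &
 \vphi_i&=N_i(\tau-\mu\mu^*q^{i-1}-hh^*q^{d-i}), \\
 \th^*_i&=\mu^*q^i+h^*q^{d-i}, &
 \phi_i&=N_i(\tau-h\mu^*q^{i-1}-\mu h^*q^{d-i}).
\end{align*}
\item[\rm (II)] $\beta=2$, and the characteristic is $0$ or exceeds $d$. Here
\begin{gather*}
 \th_i=\mu(i-d/2)+hi(d-i), \qquad \th^*_i=\mu^*(i-d/2)+h^*i(d-i), \\
 \vphi_i=i(d-i+1)\big(\tau-\tfrac12\mu\mu^*+(h\mu^*+\mu h^*)(i-\tfrac{d+1}{2})
          +hh^*(i-1)(d-i)\big).
\end{gather*}
\item[\rm (III)] $\beta=-2$, and the characteristic is not $2$. Here
$\th_i=(-1)^i(\sigma+i-d/2)$ and $\th^*_i=(-1)^i(\sigma^*+i-d/2)$.
With $m_i=\sigma+\sigma^*+i-(d+1)/2$, the value of $\vphi_i$ is
\[
\begin{array}{c|cc}
 & i \text{ even} & i \text{ odd} \\ \hline
 d \text{ even} & i(\tau-m_i) & (d-i+1)(\tau+m_i) \\
 d \text{ odd} & i(d-i+1) & \tau^2-m_i^2
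\end{array}
\]
\item[\rm (IV)] $\beta=0$, the characteristic is $2$, and $d=3$. Here
\[
 \{\th_i\}=(0,\sigma,1,\sigma+1), \quad \{\th^*_i\}=(0,\sigma^*,1,\sigma^*+1), \quad
 \{\vphi_i\}=(\tau,1,\tau+\sigma+\sigma^*).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (I) and (II) see \cite[Lemmas 13.1, 14.1, Remark 14.2]{NT:affine}.
In the remaining cases $\beta=-2$ in $\F$, so $\th_{i-1}+2\th_i+\th_{i+1}$ is independent
of $i$, and likewise for $\th^*_i$. Solving this recurrence, and scaling by means of
$\th_2-\th_0\neq0$ and $\th^*_2-\th^*_0\neq0$, gives the stated eigenvalues.
In characteristic $2$ the recurrence has period $4$, so $d=3$.
For odd $d$, the scalar $\vartheta_i$ is $0$ for even $i$ and $1$ for odd $i$.
For even $d$ it is $i/d$ for even $i$ and $(d-i+1)/d$ for odd $i$.
Lemma \ref{lem:classify}(ii) now gives the stated $\vphi_i$ for a suitable $\tau$.
\end{proof}

We say that $A,A^*$ is in {\em standard form} if the formulas of Lemma \ref{lem:closed}
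hold. We assume this from now on.

\begin{definition} \label{def:types}
In case (I) the type is {\em $q$-Racah} if $\mu h\mu^*h^*\neq0$,
{\em $q$-Hahn} if $\mu h=0\neq\mu^*h^*\tau$, and
{\em dual $q$-Hahn} if $\mu^*h^*=0\neq\mu h\tau$.
The rest of case (I) consists of the four {\em $q$-Krawtchouk types}
(ordinary, dual, affine, quantum).
In case (II) the type is {\em Racah} if $hh^*\neq0$, {\em Krawtchouk} if $h=h^*=0$, and
{\em Hahn} or {\em dual Hahn} otherwise.
Case (III) is the {\em Bannai/Ito type} and case (IV) is the {\em orphan type}.
\end{definition}

In case (I) we shall need the equation
\begin{equation} \label{eq:c}
 \mu hq^{d-1}c^2+\tau c+\mu^*h^*=0 .
\end{equation}
Its coefficients are not all zero, for otherwise $\vphi_1\phi_1=0$.
For the $q$-Racah type it has two nonzero roots $c,c'$, possibly equal.
For the $q$-Hahn and dual $q$-Hahn types it has exactly one nonzero root, and for the
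$q$-Krawtchouk types it has none. We put
\[
 \lambda_c=\mu^*+h^*-cq^d(\mu+h).
\]
For the Racah type we fix a scalar $\nu$ with
\begin{equation} \label{eq:nu}
 \nu^2=\mu^2x^2-4\tau x+\mu^{*2}+(d-1)^2h^{*2}, \qquad \text{where } x=-h^*/h .
\end{equation}

\begin{note} \label{note:inv}
In case (I), the substitution
\begin{equation} \label{eq:inv}
 (q,\mu,h,\mu^*,h^*,\tau,c)\mapsto
 (q^{-1},\,hq^d,\,\mu q^d,\,h^*q^d,\,\mu^*q^d,\,\tau q^{d+1},\,cq^{d-1})
\end{equation}
leaves the parameter array unchanged and preserves \eqref{eq:c}.
\end{note}

\section{List of TD-TD Leonard pairs in $\Mat_{d+1}(\F)$}
\label{sec:list}

We use the names in \eqref{eq:TDTD} and put $S_i=a_0+\cdots+a_{i-1}$, with $S_0=0$.
In the last two families the diagonal of the second matrix is given by
\begin{equation} \label{eq:bi}
 b_i=p_i+x_{i+1}S_{i+1}-x_iS_i \qquad (0\leq i\leq d),
\end{equation}
where the $p_i$ are specified below and the formula for $x_i$ is also used at $i=0,d+1$.

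\begin{proposition} \label{prop:Kraw}
Assume the type is Krawtchouk. Let $a,b,x,y,z\in\F$ satisfy $xyz\neq0$ and
\begin{equation} \label{eq:Kraw}
 a^2+4z=\mu^2, \qquad b^2+4xyz=\mu^{*2}, \qquad ab+2(x+y)z=2\tau .
\end{equation}
Then $A,A^*$ has the TD-TD form
\[
 a_i=a(i-d/2), \quad b_i=b(i-d/2), \quad x_i=x, \quad y_i=y, \quad z_i=z\,i(d-i+1).
\]
\end{proposition}

\begin{proposition} \label{prop:compact}
Assume the type is $q$-Racah, and let $c,c'$ be the roots of \eqref{eq:c} in either order.
Then $A,A^*$ has the TD-TD form
\begin{gather*}
 a_i=(\mu+h)q^{d-i}, \qquad b_i=(\mu^*+h^*)q^i, \\
 x_i=cq^{i-1}, \qquad y_i=c'q^{i-1}, \qquad z_i=-\mu hq^{d-i}N_i .
\end{gather*}
\end{proposition}

\begin{proposition} \label{prop:triple}
According to the type, define scalars as follows.
\begin{itemize}
\item[\rm (i)] $q$-Racah, with $c,c'$ the roots of \eqref{eq:c} in either order:
\begin{gather*}
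 \th^\ve_i=cq^i+c'q^{d-i}, \qquad \vphi^\ve_1=-N_1(\mu^*+h^*+\mu c+hc'q^{d-1}), \\
 x_i=cq^{i-1}, \qquad y_i=c'q^{d-i}, \qquad p_i=\lambda_cq^i .
\end{gather*}
\item[\rm (ii)] Racah, with $x,\nu$ as in \eqref{eq:nu}: $\;x_i=y_i=x$ and
\begin{align*}
 \th^\ve_i=p_i&=\nu(i-d/2)-h^*i(d-i)+h^*d(d-1)/2, \\
 \vphi^\ve_1&=\frac{d}{4x}\big(\mu^{*2}-(\nu+x\mu-(d-1)h^*)^2\big).
\end{align*}
\item[\rm (iii)] Bannai/Ito, with $f=\tau+\sigma^*-\sigma+(d-1)/2$:
$\;x_i=y_i=(-1)^i$, $\;\th^\ve_i=(-1)^i(i-d/2-\tau)$, and
\begin{align*}
 \vphi^\ve_1&=-df, & p_i&=(-1)^i(\sigma+\sigma^*) && (d \text{ even}), \\
 \vphi^\ve_1&=(m_1-\tau)f, & p_i&=(-1)^i\big(\tau-(d+1)/2\big) && (d \text{ odd}).
\end{align*}
\item[\rm (iv)] Orphan, with $\lambda$ a solution of
$\lambda(\lambda+\sigma+\sigma^*+1)=\tau$: $\;x_i=y_i=1$,
$\;\vphi^\ve_1=\lambda(\lambda+\sigma^*+1)$, and
\[
 \{\th^\ve_i\}=\{p_i\}=
 (\lambda,\ \lambda+\sigma+\sigma^*,\ \lambda+1,\ \lambda+\sigma+\sigma^*+1).
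\]
\end{itemize}
Assume that $\th^\ve_0,\ldots,\th^\ve_d$ are distinct. For $1\leq i\leq d$ put
\[
 \phi^\ve_i=\vphi^\ve_1\vartheta_i+(\th^\ve_i-\th^\ve_0)(\th_{d-i+1}-\th_0), \qquad
 \vphi^\ve_i=\phi^\ve_1\vartheta_i+(\th^\ve_i-\th^\ve_0)(\th_{i-1}-\th_d).
\]
Define $a_i,z_i$ by \eqref{eq:ai}, \eqref{eq:zi} with $\th^\ve,\vphi^\ve,\phi^\ve$ in place
of $\th^*,\vphi,\phi$, and define $b_i$ by \eqref{eq:bi}.
Then \eqref{eq:TDTD} is a TD-TD form of $A,A^*$.
\end{proposition}

For the last family we attach determinants to any scalars $g_0,\ldots,g_d$. Put
\begin{equation} \label{eq:Hankel}
 M_n=\sum_{j=0}^d\frac{g_j\,\th_j^n}{\prod_{\ell\neq j}(\th_j-\th_\ell)}, \qquad
 D_i=\det(M_{r+s})_{0\leq r,s\leq i-1} \qquad (1\leq i\leq d+1).
\end{equation}
Let $\widetilde D_i$ be obtained from $D_i$ by replacing the last column with
$(M_{r+i})_{r=0}^{i-1}$. Set $D_0=1$ and $\widetilde D_0=0$.

\begin{proposition} \label{prop:sym}
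Assume the type is $q$-Racah, $q$-Hahn or dual $q$-Hahn, and let $c$ be a nonzero root of
\eqref{eq:c}. In \eqref{eq:Hankel} take
\[
 g_j=\prod_{\ell=1}^j\frac{(\mu^*+\mu cq^{\ell-1})(h^*+\mu cq^{\ell-1})}
                          {(\mu^*+hcq^{d-\ell})(h^*+hcq^{d-\ell})} ;
\]
no factor here is zero. If $D_1,\ldots,D_d$ are nonzero, then $A,A^*$ has the TD-TD form
\[
 x_i=y_i=cq^{i-1}, \qquad
 a_i=\frac{\widetilde D_{i+1}}{D_{i+1}}-\frac{\widetilde D_i}{D_i}, \qquad
 z_i=\frac{D_{i-1}D_{i+1}}{D_i^2},
\]
where $b_i$ is given by \eqref{eq:bi} with $p_i=\lambda_cq^i$.
\end{proposition}

\section{Askey--Wilson relations}
\label{sec:AW}

\begin{lemma} {\rm (See \cite[Theorem 1.5]{TV} and \cite[Section 8]{N:zero}.)}
\label{lem:AW}
For suitable scalars,
\begin{align}
 A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*
  &=\gamma^*A^2+\omega A+\eta I, \label{eq:AW1} \\
 A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A
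  &=\gamma A^{*2}+\omega A^*+\eta^*I. \label{eq:AW2}
\end{align}
Here $\gamma=\th_{i-1}-\beta\th_i+\th_{i+1}$ for $1\leq i\leq d-1$ and
$\varrho=\th_{i-1}^2-\beta\th_{i-1}\th_i+\th_i^2-\gamma(\th_{i-1}+\th_i)$ for
$1\leq i\leq d$. The scalars $\gamma^*,\varrho^*$ are given by the starred formulas.
\end{lemma}

In a split basis, the $(1,0)$-entry of \eqref{eq:AW1} reads
\begin{equation} \label{eq:omega}
\begin{split}
 \omega={}&\vphi_2-\beta\vphi_1+(\th_0+\th_1)(\th^*_0+\th^*_1)
 -\beta(\th_0\th^*_0+\th_1\th^*_1) \\
 &-\gamma(\th^*_0+\th^*_1)-\gamma^*(\th_0+\th_1).
\end{split}
\end{equation}
Inserting the formulas of Lemma \ref{lem:closed} gives the following values.

\begin{lemma} \label{lem:AWvalues}
In case {\rm (I)}, $\gamma=\gamma^*=0$, $\varrho=-\mu hq^{d-2}(q^2-1)^2$, and
\[
 \omega=(2-\beta)\big((q^{d+1}+1)\tau+q^d(\mu+h)(\mu^*+h^*)\big).
\]
In case {\rm (II)}, $\gamma=-2h$ and $\gamma^*=-2h^*$.
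In case {\rm (III)}, $\gamma=\gamma^*=0$ and $\varrho=1$.
In case {\rm (IV)}, $\gamma=\gamma^*=1$, $\varrho=\sigma^2+\sigma$,
$\varrho^*=\sigma^{*2}+\sigma^*$, and $\omega=(1+\sigma)(1+\sigma^*)$.
\end{lemma}

\section{Hessenberg flags}
\label{sec:flags}

A {\em flag} $F$ is a chain $F_0\subset\cdots\subset F_d=V$ of subspaces with
$\dim F_i=i+1$; we set $F_{-1}=0$.
Two flags $F,F'$ are {\em opposite} if $F_{i-1}\cap F'_{d-i}=0$ for $1\leq i\leq d$.
Equivalently, there is a basis $\{e_i\}_{i=0}^d$ with
\begin{equation} \label{eq:basisflags}
 F_i=\Span\{e_0,\ldots,e_i\}, \qquad F'_i=\Span\{e_{d-i},\ldots,e_d\} \qquad (0\leq i\leq d).
\end{equation}
Each $e_i$ spans $F_i\cap F'_{d-i}$, so it is unique up to a scalar.

\begin{definition} \label{def:Hess}
A flag $F$ is {\em Hessenberg} if, for $1\leq i\leq d$, each of $A,A^*$ maps $F_{i-1}$ into
$F_i$ but not into $F_{i-1}$. A nonzero $v\in F_0$ is then called a {\em generator} of $F$.
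For $1\leq i\leq d$, the {\em $i$th slope} of $F$ is the unique scalar $x_i$ such that
$A^*-x_iA$ preserves $F_{i-1}$.
\end{definition}

The slopes exist and are nonzero, because $A$ and $A^*$ both induce bijections from
$F_{i-1}/F_{i-2}$ to $F_i/F_{i-1}$. Each of $\{A^jv\}_{j=0}^i$ and $\{A^{*j}v\}_{j=0}^i$
is a basis of $F_i$. So a generator determines $F$, and it is a cyclic vector for both
$A$ and $A^*$.

\begin{proposition} \label{prop:bij}
The rule \eqref{eq:basisflags} gives a bijection between the TD-TD forms of $A,A^*$ and the
ordered pairs $(F,F')$ of opposite Hessenberg flags.
The $i$th slope of $F$ is $x_i$, and that of $F'$ is $y_{d-i+1}$.
\end{proposition}

\begin{proof}
Let $\{e_i\}$ be a basis. The flag $F$ in \eqref{eq:basisflags} is Hessenberg exactly when
the matrices of $A,A^*$ vanish below the subdiagonal and have no zero on it.
For $F'$ the same holds with the superdiagonal.
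So each pair of opposite Hessenberg flags determines one normalized TD-TD pair, and every
TD-TD form arises. If two bases give the same matrices, the map sending one to the other
commutes with $A$ and $A^*$. It is a scalar by Lemma \ref{lem:form}, so the flags agree.
The slopes are read off from \eqref{eq:TDTD}.
\end{proof}

Using the form in Lemma \ref{lem:form}, define the flag $F^\perp$ by
$(F^\perp)_i=(F_{d-i-1})^\perp$.

\begin{lemma} \label{lem:perp}
If $F$ is Hessenberg with slopes $x_1,\ldots,x_d$, then $F^\perp$ is Hessenberg with slopes
$x_d,\ldots,x_1$. The reverse and the transpose of the TD-TD form belonging to $(F,F')$ are
the TD-TD forms belonging to $(F',F)$ and $(F'^\perp,F^\perp)$.
\end{lemma}

\begin{proof}
A self-adjoint map sends a subspace $U$ into a subspace $W$ if and only if it sends
$W^\perp$ into $U^\perp$. Applied to $A$, $A^*$ and $A^*-x_iA$, this proves the first
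claim. The claim about the reverse is clear.
The basis dual to $\{e_i\}$ gives the flags $F'^\perp,F^\perp$ and the transposed matrices,
and normalizing these matrices exchanges $x_i$ and $y_i$.
\end{proof}

We give two tests for opposition. The first rests on the classical determinant formulas for
orthogonal polynomials \cite[Chapter I]{Chi}. Below, $t$ is an indeterminate.

\begin{lemma} \label{lem:Hankel}
Let $F,F'$ be Hessenberg flags with generators $v,v'$. Define $g_j$ by $E_jv=g_jE_jv'$, and
use these scalars in \eqref{eq:Hankel}. Then $D_{d+1}\neq0$, and $F,F'$ are opposite if and
only if $D_1,\ldots,D_d$ are nonzero. In that case the TD-TD form of $(F,F')$ has
$S_i=\widetilde D_i/D_i$ and $z_i=D_{i-1}D_{i+1}/D_i^2$.
\end{lemma}

\begin{proof}
Since $v'$ is cyclic for $A$, a linear functional $\Lambda$ on $V$ is defined by
\[
 \Lambda(g(A)v')=\sum_{j=0}^d\frac{g(\th_j)}{\prod_{\ell\neq j}(\th_j-\th_\ell)}
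 \qquad (g\in\F[t]).
\]
Then $\Lambda(A^nv)=M_n$. For $\deg g\leq d$ the sum is the coefficient of $t^d$ in $g$, by
Lagrange interpolation. Hence, for $1\leq i\leq d+1$,
\[
 F'_{d-i}=\{w\in V \mid \Lambda(A^rw)=0 \text{ for } 0\leq r<i\}.
\]
So $F_{i-1}\cap F'_{d-i}=0$ if and only if $D_i\neq0$. For $i=d+1$ this always holds.

Suppose the flags are opposite. The normalized basis with $e_0=v$ satisfies
\begin{equation} \label{eq:3term}
 Ae_i=e_{i+1}+a_ie_i+z_ie_{i-1}, \qquad e_{-1}=e_{d+1}=0 .
\end{equation}
Thus $e_i=\pi_i(A)v$ for $0\leq i\leq d+1$, with $\pi_i=t^i-S_it^{i-1}+\cdots$.
We have $\Lambda(A^re_i)=0$ for $r<i$. Cramer's rule gives $S_i=\widetilde D_i/D_i$, and
$\Lambda(A^ie_i)=D_{i+1}/D_i$ for $i\leq d$.
Applying $\Lambda A^{i-1}$ to \eqref{eq:3term} gives $z_i$.
\end{proof}

\begin{lemma} \label{lem:slopes}
Two Hessenberg flags with no slope in common are opposite.
\end{lemma}

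\begin{proof}
Let $v,v'$ be generators and suppose the flags are not opposite. Then
$g(A)v=g'(A)v'$ for some nonzero polynomials $g,g'$ with $\deg g+\deg g'\leq d-1$.
Applying $A^*$ gives $G(A)v=G'(A)v'$, where the leading term of $G$ is that of $tg$ times a
slope of the first flag, and similarly for $G'$. Now $(g'G)(A)v=(g'G')(A)v'=(gG')(A)v$.
The degrees are at most $d$, so $g'G=gG'$. Comparing leading terms shows that the two
slopes are equal.
\end{proof}

\begin{note}
This section does not use $d\geq3$. For $d=1,2$, a vector $v$ generates a Hessenberg flag
exactly when it is cyclic for both $A,A^*$ and the vectors $v,Av,A^*v$ are linearly
dependent. So Proposition \ref{prop:bij} already describes the TD-TD forms in those cases.
\end{note}

\section{Evaluating the Askey--Wilson relations}
\label{sec:eval}

We consider nonzero vectors $v$ that satisfy
\begin{equation} \label{eq:v}
 A^*v=(xA+\lambda I)v, \qquad (A^*A-kAA^*)v=(\kappa A+nI)v
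\end{equation}
for scalars $k,x,\lambda,\kappa,n$ with $kx\neq0$. We abbreviate $y=kx$ and
$p=k\lambda+\kappa$. Define $G_0=xt+\lambda$, $\;G_1=yt^2+pt+n$, and
\[
 G_{i+1}=(\beta t+\gamma)G_i-(t^2-\gamma t-\varrho)G_{i-1}
         +(\gamma^*t^2+\omega t+\eta)t^{i-1} \qquad (i\geq1).
\]
Write $G_i=x_{i+1}t^{i+1}+p_it^i+n_it^{i-1}+\cdots$, with $n_0=0$.

\begin{lemma} \label{lem:G}
If \eqref{eq:v} holds, then $A^*A^iv=G_i(A)v$ for $i\geq0$. For $i\geq1$,
\begin{align}
 x_{i+2}&=\beta x_{i+1}-x_i, \label{eq:xrec} \\
 p_{i+1}&=\beta p_i-p_{i-1}+\gamma(x_i+x_{i+1})+\gamma^*, \label{eq:prec} \\
 n_{i+1}&=\beta n_i-n_{i-1}+\gamma(p_{i-1}+p_i)+\varrho x_i+\omega. \label{eq:nrec}
\end{align}
\end{lemma}

\begin{proof}
For $i=0,1$ the first claim is \eqref{eq:v}. For the inductive step apply \eqref{eq:AW1} to
$A^{i-1}v$. The recurrences follow by comparing coefficients.
\end{proof}

For the rest of this section, $v$ is a generator of a Hessenberg flag $F$.
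Then \eqref{eq:v} holds for unique scalars, and $x_1,\ldots,x_d$ are the slopes of $F$.
We call $k$ the {\em ratio} of $F$.

\begin{lemma} \label{lem:unique}
The line $F_0$ is the whole $\lambda$-eigenspace of $A^*-xA$. In particular, $x$ and
$\lambda$ determine $F$.
\end{lemma}

\begin{proof}
In a split basis $A^*-xA$ is irreducible tridiagonal, so its eigenspaces have dimension one.
\end{proof}

\begin{lemma} \label{lem:corner}
Put $\delta=x\th_0+\lambda-\th^*_0$. Then
\begin{align}
 G_1(\th_0)&=\th_0\th^*_0+\th_1\delta+\vphi_1, \label{eq:end} \\
 (1+k)x\vphi_1&=\delta\big(\kappa+x(k\th_0-\th_1)+k\th^*_1-\th^*_0\big). \label{eq:corner}
\end{align}
Both equations remain true if $\th_0,\th_1,\vphi_1$ are replaced by
$\th_d,\th_{d-1},\phi_1$ throughout, including in $\delta$.
\end{lemma}

\begin{proof}
Let $L$ be the functional giving the coefficient of $u_0$ in a split basis. Then
$LA=\th_0L$ and $L(A^*-\th^*_0I)(A-\th_1I)=\vphi_1L$.
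Since $v$ is cyclic for $A$, we may scale $L$ so that $Lv=1$. Then
\[
 LA^*v=\th^*_0+\delta, \qquad LA^*Av=\th_0\th^*_0+\th_1\delta+\vphi_1,
\]
and the second equation is \eqref{eq:end}.
In the same way $\Phi^*$ gives a functional $L^*$ with $L^*A^*=\th^*_0L^*$, $L^*v=1$, and
\[
 L^*Av=\th_0-\delta/x, \qquad L^*AA^*v=\th_0\th^*_0-\th^*_1\delta/x+\vphi_1 .
\]
Apply $L$ and $L^*$ to the second equation in \eqref{eq:v}:
\begin{align}
 \kappa\th_0+n&=(1-k)\th_0\th^*_0+(\th_1-k\th_0)\delta+\vphi_1, \label{eq:n} \\
 \kappa(\th_0-\delta/x)+n&=(1-k)\th_0\th^*_0+(k\th^*_1-\th^*_0)\delta/x-k\vphi_1. \notag
\end{align}
Subtracting gives \eqref{eq:corner}. For the last claim use $\Phi^\Downarrow$ instead of
$\Phi$.
\end{proof}

\begin{proposition} \label{prop:ratio}
We have $k+k^{-1}=\beta$, $\;x_i=xk^{i-1}$ for $i\geq1$, and
\begin{equation} \label{eq:kappa}
 (1-k^{-1})\kappa=\gamma x+\gamma^* .
\end{equation}
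\end{proposition}

\begin{proof}
Apply \eqref{eq:AW2} to $v$. By Lemma \ref{lem:G}, the polynomial
\begin{multline*}
 (y-\beta x)G_2+(p-\beta\lambda)G_1+nG_0+(t-\gamma)(xG_1+\lambda G_0) \\
 -\gamma^*(G_1+tG_0)-\varrho^*t-\omega G_0-\eta^*,
\end{multline*}
evaluated at $A$, annihilates $v$. Its degree is at most $3\leq d$, so it is zero.
Its coefficients give
\begin{align}
 &\beta(x^2-\beta xy+y^2)=0, \label{eq:t3} \\
 &(y-\beta x)p_2+(p-\beta\lambda)y+x(p+\lambda)-\gamma xy-\gamma^*(x+y)=0, \label{eq:t2} \\
 &(y-\beta x)n_2+(p-\beta\lambda)p+2xn+\lambda^2-(\gamma x+\gamma^*)(p+\lambda)
   =\varrho^*+\omega x, \label{eq:t1} \\
 &(y-\beta x)(\gamma n+\varrho\lambda+\eta)+(p-\beta\lambda+\lambda-\gamma^*)n
   -\gamma(xn+\lambda^2)=\omega\lambda+\eta^*. \label{eq:t0}
\end{align}
We claim that $x^2-\beta xy+y^2=0$. By \eqref{eq:t3} we may assume $\beta=0$.
Then $\th_{i-1}+\th_{i+1}$ is constant, which forces $d=3$. Put $P=\lambda+p$.

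Suppose first that the characteristic is not $2$. We are in case (I), so
$\gamma=\gamma^*=0$ and we can write
\[
 (\th_0,\th_1,\th_2,\th_3)=(a+b,\ b-a,\ -a-b,\ a-b), \qquad ab(a^2-b^2)\neq0,
 \qquad \varrho=2(a^2+b^2),
\]
and likewise with stars. Put $H=2a\th^*_0+\vphi_1$ and $H'=2a\th^*_0+\phi_1$.
Then $H-H'=-4a^*b$ by Lemma \ref{lem:classify}(ii).
The $(0,0)$-entries of \eqref{eq:AW1} in split bases for $\Phi$ and $\Phi^\Downarrow$ give
$2bH=\omega(a+b)+\eta$ and $-2bH'=\omega(a-b)+\eta$. Therefore
\[
 H+H'=\omega, \qquad \eta=-a\omega-4a^*b^2, \qquad \eta^*=-a^*\omega-4ab^{*2},
\]
the last by exchanging $A$ and $A^*$. The two versions of \eqref{eq:end} read
$G_1(\th_0)=\th_1G_0(\th_0)+H$ and $G_1(\th_3)=\th_2G_0(\th_3)+H'$.
With $Q=\lambda-p$, their difference and sum give
\[
 Q=2(ay+a^*), \qquad n=\omega/2-aP-(a^2-b^2)x-(a^2+b^2)y .
\]
Since $p_2=-\lambda$ and $n_2=\varrho x+\omega$, equations
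\eqref{eq:t2}--\eqref{eq:t0} become
\begin{gather*}
 xP=yQ, \qquad \varrho xy+\omega(y-x)+2xn+(P^2+Q^2)/2=\varrho^*, \\
 (\varrho y-\omega)(P+Q)/2+y\eta+nP=\eta^* .
\end{gather*}
In the third equation substitute for $n$, replace $xP$ by $yQ$, and then substitute for
$Q,\eta,\eta^*$. This gives $P^2=4b^2y^2-2\omega y+4b^{*2}$.
With this value, the same substitutions turn the second equation into
$2(a^2-b^2)(x^2+y^2)=0$. The claim follows.

Suppose next that the characteristic is $2$, so that we are in case (IV). Put $W=x+y$ and
$e=\sigma y+\sigma^*$. The two versions of \eqref{eq:end} read
\[
 n=\sigma\lambda+\tau, \qquad
 y(1+\sigma)^2+p(1+\sigma)+n=(x+\sigma^*)(1+\sigma)+\lambda+\tau .
\]
Since $\sigma\neq1$, they give $P=W+e$. Equations \eqref{eq:t2} and \eqref{eq:t1} become
\[
 y^2+y=W(P+1), \qquad P(P+W+1)+\varrho xy+\varrho^*+\omega W=0 .
\]
By Lemma \ref{lem:AWvalues}, $\varrho xy+\varrho^*=\varrho yW+e^2+e+\sigma(y^2+y)$.
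So the second equation says
\[
 0=W\big(1+e+\varrho y+\sigma(W+e+1)+\omega\big)=\sigma W^2 .
\]
As $\sigma\neq0$, the claim holds here too.

The claim means that $k+k^{-1}=\beta$, and then $x_i=xk^{i-1}$ by \eqref{eq:xrec}.
Finally $y-\beta x=-x/k$, and by \eqref{eq:prec} the left side of \eqref{eq:t2} equals
$x(\beta+1)\big((1-k^{-1})\kappa-\gamma x-\gamma^*\big)$. This gives \eqref{eq:kappa}.
\end{proof}

We have $k\neq1$ in cases (I), (III), and $k=1$ in cases (II), (IV). Define
\begin{equation} \label{eq:C}
 C=\begin{cases} A^*A-kAA^* & \text{if } k\neq1, \\ A^*-xA & \text{if } k=1. \end{cases}
\end{equation}

\begin{lemma} \label{lem:C}
The map $C$ preserves each $F_i$. Let $\ve_i$ be its eigenvalue on $F_i/F_{i-1}$.
\begin{itemize}
\item[\rm (i)] If $k\neq1$, then $\kappa=0$, $\;p_i=\lambda k^i$, and
\[
 \ve_0=(1-k)\th_0\th^*_0+(\th_1-k\th_0)\delta+\vphi_1, \qquad
 \ve_i=k^{-1}\ve_{i-1}+\varrho x_i+\omega .
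\]
\item[\rm (ii)] If $k=1$, then $\gamma x+\gamma^*=0$ and
$\ve_i=p_i=\lambda+i\kappa-\binom{i}{2}\gamma^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Here $\gamma=\gamma^*=0$. So $\kappa=0$ by \eqref{eq:kappa}, and $p_i=\lambda k^i$ by
\eqref{eq:prec}. Hence $G_{i+1}-ktG_i$ has degree at most $i$. Since
$CA^iv=(G_{i+1}-ktG_i)(A)v$, the map $C$ preserves $F$ and $\ve_i=n_{i+1}-kn_i$.
Now use \eqref{eq:n} and \eqref{eq:nrec}.

(ii): The first equation is \eqref{eq:kappa}. We have $CA^iv=(G_i-xt^{i+1})(A)v$, so $C$
preserves $F$ and $\ve_i=p_i$. By \eqref{eq:prec}, $p_{i+1}-2p_i+p_{i-1}=-\gamma^*$.
\end{proof}

\begin{lemma} \label{lem:bi}
Equation \eqref{eq:bi} holds in every TD-TD form whose first flag is $F$.
\end{lemma}

\begin{proof}
Write $e_i=\pi_i(A)v$ as after \eqref{eq:3term}. By Lemma \ref{lem:G}, modulo $F_{i-1}$,
\[
 A^*e_i\equiv x_{i+1}A^{i+1}v+(p_i-x_iS_i)A^iv
 \equiv x_{i+1}e_{i+1}+(p_i-x_iS_i+x_{i+1}S_{i+1})e_i .
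\]
This is valid for $0\leq i\leq d$, with $e_{d+1}=0$.
\end{proof}

\section{Constructing Hessenberg flags}
\label{sec:construct}

Our flags come from factorizations of the first split sequence.

\begin{lemma} \label{lem:construct}
Let $k,x,f\in\F$ with $kx\neq0$ and $k+k^{-1}=\beta$. For $0\leq i\leq d$ put
\[
 \alpha_i=\th_0+f\sum_{\ell=0}^{i-1}k^\ell, \qquad \lambda=\th^*_d-x\alpha_d, \qquad
 r_i=\alpha_i-\th_i, \qquad s_{i+1}=x\alpha_i+\lambda-\th^*_i,
\]
and $\psi_i=\th^*_i-xr_i$. Assume that $r_is_i=\vphi_i$ for $1\leq i\leq d$, and that
$k\psi_{i+1}-\psi_i$ has the same value $\psi$ for $0\leq i\leq d-1$. Then
\begin{equation} \label{eq:gen}
 v=\sum_{i=0}^d\frac{u_i}{r_1r_2\cdots r_i}
\end{equation}
generates a Hessenberg flag. It satisfies \eqref{eq:v} with the given $k,x,\lambda$ and with
$\kappa=x\big(f-(k-1)\th_0\big)-\psi$. Moreover $\delta=s_1$.
\end{lemma}

\begin{proof}
Let $v_i$ be the coordinates of $v$ in the split basis, and put
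$\alpha^*_i=x\alpha_i+\lambda$. Note that $r_0=s_{d+1}=0$.
The coordinates of $Av$ and $A^*v$ are $\alpha_iv_i$ and $\alpha^*_iv_i$, which gives the
first equation in \eqref{eq:v}. Those of $A^*Av$ and $AA^*v$ are
\[
 (\alpha_i\alpha^*_i+fk^is_{i+1})v_i \qquad\text{and}\qquad
 (\alpha_i\alpha^*_i-xfk^{i-1}r_i)v_i .
\]
The scalar $e=fk^i-(k-1)\alpha_i$ does not depend on $i$. Hence the coordinates of
$(A^*A-kAA^*)v$ are $R_iv_i$ with $R_i=e\alpha^*_i-fk^i\psi_i$. We have
\[
 R_{i+1}-R_i=fk^i(xe-\psi)=\kappa(\alpha_{i+1}-\alpha_i).
\]
So $R_i-\kappa\alpha_i$ is a constant $n$, and the second equation in \eqref{eq:v} holds.
By Lemma \ref{lem:G}, the subspace $\F[A]v$ is $A^*$-invariant, so it equals $V$ by
Lemma \ref{lem:form}. By \eqref{eq:xrec}, $G_i$ has leading term $xk^it^{i+1}$.
Therefore the subspaces $\Span\{v,\ldots,A^iv\}$ form a Hessenberg flag.
The equation $\delta=s_1$ holds by definition.
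\end{proof}

\begin{lemma} \label{lem:flagsI}
Assume case {\rm (I)}. For each nonzero root $c$ of \eqref{eq:c} there is exactly one
Hessenberg flag $F^+_c$ with $i$th slope $cq^{i-1}$, and exactly one, $F^-_c$, with $i$th
slope $cq^{d-i}$. There are no other Hessenberg flags, and $F^-_c=(F^+_c)^\perp$.
For $F^+_c$ we have $\lambda=\lambda_c$ and
\begin{equation} \label{eq:epsI}
 \ve_i=\frac{q\omega}{q-1}-(q^2-1)(Xq^i+Yq^{d-i}), \qquad
 X=\mu hq^{d-1}c, \quad Y=\mu^*h^*/c .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:ratio}, a Hessenberg flag has ratio $q$ or $q^{-1}$.
By Lemma \ref{lem:perp} it suffices to treat the ratio $q$. Then $\kappa=0$, and the two
versions of \eqref{eq:corner}, divided by $q^2-1$, are
\begin{align*}
 x(q^d-1)(\tau-\mu\mu^*-hh^*q^{d-1})&=\delta\,(xhq^{d-1}+\mu^*), \\
 x(q^d-1)(\tau-h\mu^*-\mu h^*q^{d-1})&=
   \big(\delta+x(\mu-h)(q^d-1)\big)(x\mu q^{d-1}+\mu^*).
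\end{align*}
Here $(\mu-h)(q^d-1)=\th_d-\th_0\neq0$. Subtracting gives $\delta=-(q^d-1)(h^*+x\mu)$, that
is, $\lambda=\lambda_x$. The first equation then says that $x$ is a root of \eqref{eq:c}.
By Lemma \ref{lem:unique}, each root belongs to at most one flag of ratio $q$.

Conversely, let $c$ be a nonzero root, so that $\tau=-X-Y$. In Lemma \ref{lem:construct}
take $k=q$, $x=c$ and $f=(q-1)(\mu+\mu^*/c)$. Then
\[
 r_i=(q^i-1)(\mu^*/c+hq^{d-i}), \qquad s_i=-(q^{d-i+1}-1)(h^*+\mu cq^{i-1}),
\]
and $\psi_i=\mu^*-chq^d+(h^*+ch)q^{d-i}$. Both hypotheses hold, so $F^+_c$ exists.
By Lemma \ref{lem:C}(i),
\[
 \ve_0=(1-q)\big((q^d-1)(Y-qX)+q^d(\mu+h)(\mu^*+h^*)\big).
\]
By Lemma \ref{lem:AWvalues}, the right side of \eqref{eq:epsI} has this initial value and
satisfies the recurrence in Lemma \ref{lem:C}(i).
\end{proof}

\begin{lemma} \label{lem:weights}
Let $c,e$ be nonzero roots of \eqref{eq:c}, possibly equal. For suitable generators of
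$F=F^+_c$ and $F'=F^-_e$, the scalars in Lemma \ref{lem:Hankel} are
\begin{equation} \label{eq:weights}
 g_j=\prod_{\ell=1}^j\frac{(\mu^*+\mu cq^{\ell-1})(h^*+\mu eq^{\ell-1})}
                          {(\mu^*+hcq^{d-\ell})(h^*+heq^{d-\ell})},
\end{equation}
and no factor is zero.
\end{lemma}

\begin{proof}
Let $v$ be the generator \eqref{eq:gen} of $F^+_c$. Since $u_{i+1}=(A-\th_iI)u_i$, the
vector $E_jv$ is $E_ju_0$ times the left side of
\begin{equation} \label{eq:Chu}
 \sum_{i=0}^j\prod_{\ell=0}^{i-1}
 \frac{(q^j-q^\ell)(\mu-hq^{d-j-\ell})}{(q^{\ell+1}-1)(\mu^*/c+hq^{d-1-\ell})}
 =\prod_{\ell=1}^j\frac{\mu^*+\mu cq^{\ell-1}}{\mu^*+hcq^{d-\ell}} .
\end{equation}
Equation \eqref{eq:Chu} is the $q$-Chu--Vandermonde sum \cite[(II.7)]{GR},
\[
 \sum_{i=0}^j\frac{(\rho^{-j};\rho)_i(a;\rho)_i}{(\rho;\rho)_i(b;\rho)_i}
 \Big(\frac{b\rho^j}{a}\Big)^i=\frac{(b/a;\rho)_j}{(b;\rho)_j},
 \qquad (a;\rho)_i=\prod_{\ell=0}^{i-1}(1-a\rho^\ell),
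\]
with $\rho=q^{-1}$, $a=hq^{d-j}/\mu$ and $b=-chq^{d-1}/\mu^*$.
Thus \eqref{eq:Chu} is an identity of rational functions with integer coefficients.
It specializes to our scalars, even if some of $\mu,h,\mu^*$ vanish, because all $r_i$
with $i\geq1$ are nonzero. The numerators on its right side are nonzero since $v$ is cyclic
for $A$.

Under \eqref{eq:inv}, the flag $F^-_e$ takes the place of $F^+_e$. So $F^-_e$ has a
generator $v'$ with
\[
 E_jv'=\prod_{\ell=1}^j\frac{h^*+heq^{d-\ell}}{h^*+\mu eq^{\ell-1}}\;E_ju_0 ,
\]
again with nonzero factors. Dividing gives \eqref{eq:weights}.
\end{proof}

\begin{lemma} \label{lem:flagsII}
For the Racah, Bannai/Ito and orphan types, Lemma \ref{lem:construct} provides a Hessenberg
flag whose $x_i,p_i$ are those of Proposition \ref{prop:triple}.
For the Racah and orphan types, $\ve_i=\th^\ve_i$ and $s_1f=\vphi^\ve_1$.
For the Bannai/Ito type, $\ve_i=\omega/2+\th^\ve_i$ and $-s_1f=\vphi^\ve_1$.
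\end{lemma}

\begin{proof}
{\em Racah type.} Take $k=1$, $x=-h^*/h$, and $2xf=\nu+\mu^*+x\mu-(d-1)h^*$.
With $j=i-(d+1)/2$,
\[
 xr_i=i\Big(\frac{\mu^*-x\mu+\nu}{2}-h^*j\Big), \qquad
 s_i=(d-i+1)\Big(\frac{\mu^*-x\mu-\nu}{2}-h^*j\Big).
\]
So $r_is_i=\vphi_i$ by \eqref{eq:nu}, and $\psi_{i+1}-\psi_i=\mu^*+x\mu-xf$ is constant.
We get $\lambda=d\big((d-1)h^*-\nu\big)/2$ and $\kappa=\nu-(d-1)h^*$.
Now use Lemma \ref{lem:C}(ii).

{\em Bannai/Ito type.} Take $k=x=-1$ and $f$ as in Proposition \ref{prop:triple}(iii). Then
\[
\begin{array}{c|cccc}
 & r_i & s_i\ (d\text{ even}) & s_i\ (d\text{ odd}) & \psi_i \\ \hline
 i\text{ even} & -i & m_i-\tau & -(d-i+1) & \sigma^*-d/2 \\
 i\text{ odd} & \tau+m_i & d-i+1 & \tau-m_i & \tau+\sigma-1/2
\end{array}
\]
so both hypotheses hold. The value of $\lambda$ is $\sigma+\sigma^*$ for even $d$ and
$\tau-(d+1)/2$ for odd $d$. By Lemma \ref{lem:C}(i) and \eqref{eq:omega}, for either parity,
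\[
 \ve_0-\omega/2=-s_1-\vphi_2/2-\th_0-\th^*_0-3/2=-\tau-d/2 .
\]
The recurrence $\ve_i+\ve_{i-1}=(-1)^i+\omega$ gives the other $\ve_i$.

{\em Orphan type.} Take $k=x=1$ and $f=\lambda+\sigma^*+1$, with $\lambda$ from
Proposition \ref{prop:triple}(iv). This $\lambda$ agrees with the one in
Lemma \ref{lem:construct}, and
\[
 (r_1,r_2,r_3)=(f+\sigma,\,1,\,f+\sigma+1), \qquad (s_1,s_2,s_3)=(\lambda,\,1,\,\lambda+1).
\]
Both hypotheses hold, with $\psi=f+\sigma+\sigma^*$ and $\kappa=\sigma+\sigma^*$.
Now use Lemma \ref{lem:C}(ii).
\end{proof}

\section{Proof of Proposition \ref{prop:Kraw}}
\label{sec:Kraw}

Assume the type is Krawtchouk. Let $2\times2$ matrices act as derivations on the $d$th
symmetric power of $\F^2$. To a basis $w,w'$ of $\F^2$ attach the basis
$e_i=d(d-1)\cdots(d-i+1)\,w^{d-i}w'^{\,i}$. Two maps whose matrices in the basis $w,w'$ are
\begin{equation} \label{eq:2by2}
 \begin{pmatrix} -a/2 & z \\ 1 & a/2 \end{pmatrix}, \qquad
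 \begin{pmatrix} -b/2 & yz \\ x & b/2 \end{pmatrix}
\end{equation}
act on $\{e_i\}$ by the matrices of Proposition \ref{prop:Kraw}.
By the same computation,
\[
 K=\begin{pmatrix} -\mu/2 & 0 \\ 1 & \mu/2 \end{pmatrix}, \qquad
 K^*=\begin{pmatrix} -\mu^*/2 & \tau-\mu\mu^*/2 \\ 0 & \mu^*/2 \end{pmatrix}
\]
act as $A,A^*$ do on a split basis. So we identify $V$ with the symmetric power, and $A,A^*$
with the actions of $K,K^*$.

\begin{proofof}{Proposition \ref{prop:Kraw}}
The equations \eqref{eq:Kraw} say that the traceless pair \eqref{eq:2by2} has the same
determinants and the same trace of the product as $K,K^*$.
In any such pair, conjugate the first matrix to $\text{diag}(-\mu/2,\mu/2)$.
The second then has diagonal entries $-\tau/\mu,\tau/\mu$, and its other two entries have
product $\mu^{*2}/4-\tau^2/\mu^2=-\vphi_1\phi_1/(d\mu)^2\neq0$.
So all such pairs are conjugate, and \eqref{eq:2by2} represents $K,K^*$ in some basis
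$w,w'$.
\end{proofof}

\begin{lemma} \label{lem:Kraw}
Every TD-TD form of $A,A^*$ appears in Proposition \ref{prop:Kraw}, and there are infinitely
many.
\end{lemma}

\begin{proof}
For a Hessenberg flag we have $k=1$, and the two versions of \eqref{eq:corner} are
\[
 2x\vphi_1=\delta(\kappa-x\mu+\mu^*), \qquad
 2x(\vphi_1+d\mu\mu^*)=(\delta+dx\mu)(\kappa+x\mu+\mu^*).
\]
Subtracting gives $\kappa+x\mu+\mu^*=2\mu^*-2\delta/d$, so
$x\vphi_1=\delta(\mu^*-x\mu-\delta/d)$. As $\delta=\lambda+d(\mu^*-x\mu)/2$, this means
\[
 (\lambda/d)^2=(\mu^*-x\mu)^2/4-x(\tau-\mu\mu^*/2)=-\det(K^*-xK).
\]
So $K^*-xK$ has an eigenvector $w$ with eigenvalue $\lambda/d$.
By Lemma \ref{lem:unique}, $w^d$ generates the flag.

Two opposite Hessenberg flags therefore have generators $w^d,w'^{\,d}$ with $w,w'$
independent. In the attached basis $A,A^*$ are tridiagonal. They are irreducible because
$e_0,e_d$ are cyclic, and so this basis induces the two flags.
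After rescaling $w'$, the matrices of $K,K^*$ have the shape \eqref{eq:2by2}, with
$xyz\neq0$ and \eqref{eq:Kraw}.
Finally, every basis $w,w'$ containing no eigenvector of $K$ or $K^*$ gives a TD-TD form,
so there are infinitely many by Proposition \ref{prop:bij}.
\end{proof}

\section{Proof of Propositions \ref{prop:compact} and \ref{prop:sym}}
\label{sec:compact}

\begin{proofof}{Proposition \ref{prop:sym}}
Apply Lemmas \ref{lem:Hankel} and \ref{lem:weights} to $(F^+_c,F^-_c)$. These flags are
opposite if and only if $D_1,\ldots,D_d$ are nonzero, and then $a_i,z_i$ are as stated.
The values of $x_i,y_i,b_i$ follow from Proposition \ref{prop:bij} and
Lemmas \ref{lem:C}(i), \ref{lem:bi}, \ref{lem:flagsI}.
\end{proofof}

Since $F^-_c=(F^+_c)^\perp$, the basis in this proof is the Gram--Schmidt orthogonalization
of $v,Av,\ldots,A^dv$, where $v$ generates $F^+_c$.

\begin{proofof}{Proposition \ref{prop:compact}}
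We show that $F^+_c,F^-_{c'}$ are opposite and give the stated form.
Since $\mu hq^{d-1}cc'=\mu^*h^*$, formula \eqref{eq:weights} with $e=c'$ reduces to
\[
 g_j=\prod_{\ell=1}^j\frac{\mu q^{\ell-1}}{hq^{d-\ell}} .
\]
By Lemma \ref{lem:Hankel}, whether the flags are opposite depends only on $q,\mu,h$, and so
do $a_i$ and $z_i$. To determine these we may therefore change $\tau$.
Because $\vartheta_i=N_i/N_1$, the formulas of case (I) satisfy Lemma \ref{lem:classify} for
all but finitely many $\tau$. So for this purpose we may assume $c'/c\neq q^j$ for
$|j|\leq d$. The flags are then opposite by Lemma \ref{lem:slopes}, and
$x_i=cq^{i-1}$, $y_i=c'q^{i-1}$.

For $0\leq i\leq d+1$ put
\[
 T_i=\sum_{j<i}\big(a_j-(\mu+h)q^{d-j}\big), \qquad
 T^*_i=\sum_{j<i}\big(b_j-(\mu^*+h^*)q^j\big).
\]
Summing \eqref{eq:bi} with $p_j=\lambda_cq^j$ gives $T^*_i=x_iT_i$.
Applying this to the reverse form, by means of \eqref{eq:inv}, gives
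$T^*_{d+1}-T^*_i=y_i(T_{d+1}-T_i)$ for $1\leq i\leq d$.
The traces of $A$ and $A^*$ show that $T_{d+1}=T^*_{d+1}=0$.
Since $x_i\neq y_i$, all $T_i$ and $T^*_i$ vanish. So $a_i,b_i$ are as stated.

The matrix of $C=A^*A-qAA^*$ is upper triangular with diagonal entries $\ve_i$. Hence
\[
 \ve_i-(1-q)a_ib_i=(x_i-qy_i)z_i+(y_{i+1}-qx_{i+1})z_{i+1} \qquad (0\leq i\leq d-1),
\]
where $z_0=0$. As $c'\neq qc$, these equations determine the $z_i$.
By \eqref{eq:epsI} and $\tau=-X-Y$, the left side equals
\[
 (q-1)(q^{d+1}+1)(X+Y)-(q^2-1)(Xq^i+Yq^{d-i})=X(qN_{i+1}-N_i)+Y(qN_i-N_{i+1}).
\]
The stated $z_i$ satisfy $x_iz_i=-XN_i$ and $y_iz_i=-YN_i$, so they are the solution.

We return to the original $\tau$. The flags are opposite, $a_i,z_i$ are as stated, and
$x_i,y_i$ are given by the slopes. The relation $T^*_i=x_iT_i$ needed no assumption on
$c'/c$, so it gives $b_i$.
\end{proofof}

\section{Proof of Proposition \ref{prop:triple}}
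\label{sec:triple}

Assume the type is $q$-Racah, Racah, Bannai/Ito or orphan.
Let $F$ be $F^+_c$ for the first of these types, and the flag of Lemma \ref{lem:flagsII} for
the others. Let $k,C,\ve_i$ belong to $F$.
By Lemma \ref{lem:flagsII}, and by \eqref{eq:epsI} with $Y=\mu hq^{d-1}c'$,
\begin{equation} \label{eq:scale}
 \ve_i=\xi\th^\ve_i+\zeta \qquad (0\leq i\leq d)
\end{equation}
for some $\zeta$. Here $\xi=-(q^2-1)\mu hq^{d-1}$ for the $q$-Racah type, and $\xi=1$
otherwise.

\begin{lemma} \label{lem:Cirred}
In an eigenbasis of $A$ ordered by $\th_0,\ldots,\th_d$, the map $C$ is irreducible
tridiagonal.
\end{lemma}

\begin{proof}
For $k=1$ this is clear. For $k\neq1$ we have $E_iCE_j=(\th_j-k\th_i)E_iA^*E_j$, and
$(\th_j-k\th_i)(\th_j-k^{-1}\th_i)=\varrho\neq0$ whenever $|i-j|=1$.
\end{proof}

\begin{lemma} \label{lem:same}
A pair of opposite Hessenberg flags, both of ratio $k$, exists if and only if the
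$\th^\ve_i$ are distinct. In that case the only such pairs are $(F,F')$ and $(F',F)$, where
$F'=F^+_{c'}$ for the $q$-Racah type and $F'=F^\perp$ otherwise.
\end{lemma}

\begin{proof}
All Hessenberg flags of ratio $k$ give the same map $C$; for $k=1$ this is because
$x=-\gamma^*/\gamma$. If two of them are opposite, then $C$ is diagonal in the corresponding
basis, by Lemma \ref{lem:C}. The eigenspaces of $C$ have dimension one by
Lemma \ref{lem:Cirred}. So the $\ve_i$, and with them the $\th^\ve_i$, are distinct.

Conversely, suppose they are distinct. The flag $F'$ is Hessenberg of ratio $k$, and $C$
acts on $F'_i/F'_{i-1}$ as $\ve_{d-i}$. For the $q$-Racah type this follows from
\eqref{eq:epsI}, since exchanging $c,c'$ exchanges $X,Y$. For the other types it holds
because $k=k^{-1}$ and $C$ is self-adjoint.
So $C$ has no common eigenvalue on $F_{i-1}$ and $F'_{d-i}$, and $F,F'$ are opposite.
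Any other such pair comes from an ordering of the same eigenbasis of $C$ in which $A$ is
irreducible tridiagonal. The only such orderings are the present one and its reverse.
\end{proof}

\begin{proofof}{Proposition \ref{prop:triple}}
Consider the TD-TD form of the pair $(F,F')$ in Lemma \ref{lem:same}.
The slopes give $x_i,y_i$, and Lemma \ref{lem:bi} gives $b_i$.
By Lemma \ref{lem:Cirred}, $A,C$ is a Leonard pair, and it has a Leonard system with
eigenvalue sequence $\{\th_i\}$ and dual eigenvalue sequence $\{\ve_i\}$.
Let $\chi$ be the first term of its first split sequence, and let $v$ be the generator
\eqref{eq:gen} of $F$. Then
\[
 (C-\ve_1I)(A-\th_0I)v=\chi v .
\]
We compare coefficients of $u_0$. The first two coordinates of $(A-\th_0I)v$ are $0$ and
$f/r_1$. In the basis $\{u_i\}$ the map $C$ is tridiagonal, with $(0,1)$-entry $\vphi_1$ if
$k=1$ and $(\th_1-k\th_0)\vphi_1$ if $k\neq1$.
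So $\chi=s_1f$ or $\chi=(\th_1-k\th_0)s_1f$, respectively.
The values of $s_1$ and $f$ in Section \ref{sec:construct} give $\chi=\xi\vphi^\ve_1$ for
each type.
By \eqref{eq:scale} and Lemma \ref{lem:classify}(ii), the Leonard pair
$A,\ \xi^{-1}(C-\zeta I)$ has parameter array
$\{\th_i\},\{\th^\ve_i\},\{\vphi^\ve_i\},\{\phi^\ve_i\}$.
Lemma \ref{lem:TDD} now gives $a_i$ and $z_i$.
\end{proofof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:main2}}
\label{sec:proofmain}

\begin{proofof}{Theorems \ref{thm:main} and \ref{thm:main2}}
By Proposition \ref{prop:bij} we must list the ordered pairs of opposite Hessenberg flags.

In case (I) the flags are given by Lemma \ref{lem:flagsI}.
The $q$-Krawtchouk types have none.
The $q$-Hahn and dual $q$-Hahn types have only $F^+_c$ and $F^-_c$. These are opposite
exactly when $D_1,\ldots,D_d$ are nonzero, and they then give the form in
Proposition \ref{prop:sym} and its reverse.
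The $q$-Racah type has at most four flags, hence at most twelve forms.
Up to order, a pair with unequal ratios is $(F^+_c,F^-_{c'})$ or $(F^+_c,F^-_c)$.
Both were treated in Section \ref{sec:compact}, and the first is always opposite.
Pairs with both ratios $q$ were treated in Section \ref{sec:triple}.
Pairs with both ratios $q^{-1}$ give their transposes, by Lemma \ref{lem:perp}.

In case (II), a Hessenberg flag satisfies $hx+h^*=0$ with $x\neq0$, by
Lemma \ref{lem:C}(ii). So the Hahn and dual Hahn types have none.
The Krawtchouk type is settled by Lemma \ref{lem:Kraw}.

For the Racah, Bannai/Ito and orphan types, the equation $k+k^{-1}=\beta$ has only one
solution. By Lemma \ref{lem:same}, a TD-TD form exists exactly when the $\th^\ve_i$ are
distinct, and the forms are then the one in Proposition \ref{prop:triple} and its reverse.
It remains to make this condition explicit.
For the Racah type,
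\[
 \th^\ve_i-\th^\ve_j=(i-j)\big(\nu+h^*(i+j-d)\big),
\]
which gives Theorem \ref{thm:main}(iii).
For the Bannai/Ito type, $\th^\ve_i-\th^\ve_j$ equals $\th_i-\th_j$ if $i+j$ is even and
$\pm(i+j-d-2\tau)$ if $i+j$ is odd, which gives (iv).
Part (v) is visible from Proposition \ref{prop:triple}(iv).
\end{proofof}

\section{Proof of Proposition \ref{prop:generic} and Corollaries \ref{cor:zero},
\ref{cor:LBTD}}
\label{sec:cor}

\begin{proofof}{Proposition \ref{prop:generic}}
Exchanging $A,A^*$ and using \eqref{eq:inv} if necessary, we may assume $h=0$ and
$\mu\mu^*h^*\neq0$. Only $\tau$ is free, and $c=-\mu^*h^*/\tau$.
The determinants in Proposition \ref{prop:sym} are now polynomials in $c$, so it suffices to
show that none is the zero polynomial.
Fix $i$ with $1\leq i\leq d$ and evaluate at $c=-\mu^*q^{1-i}/\mu$. Then $g_j=0$ for
$j\geq i$. Since the $\th^*_j$ are distinct, we have $q^\ell\neq1$ and
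$\mu^*\neq h^*q^\ell$ for $1\leq\ell\leq d-1$, so $g_j\neq0$ for $j<i$. Hence
\[
 D_i=\prod_{j<i}\frac{g_j}{\prod_{\ell\neq j}(\th_j-\th_\ell)}
     \prod_{r<s<i}(\th_r-\th_s)^2\neq0
\]
at this value of $c$.
\end{proofof}

\begin{example} \label{ex:Hahn}
Let $\F=\mathbb{C}$, $d=3$, $q=2$, $\mu=\mu^*=1$, $h=0$, $h^*=-1$.
For $\tau^2\notin\{0,1,4,16\}$ we obtain a Leonard pair of $q$-Hahn type, with $c=1/\tau$ and
$g_j=\prod_{\ell=0}^{j-1}(1-4^\ell c^2)$. Here
\[
 D_1=\frac{-8g_0+14g_1-7g_2+g_3}{168}=\frac{c^4(7-8c^2)}{21}.
\]
So the Leonard pairs with $\tau^2=8/7$ have no TD-TD form.
\end{example}

\begin{proofof}{Corollary \ref{cor:zero}}
By \cite[Lemma 3.4 and Section 6]{N:zero}, the characteristic is not $2$, the type is
$q$-Racah or Bannai/Ito, and the standard form is reached by scaling alone.
Let $J$ be an invertible map with $JA=-AJ$ and $JA^*=-A^*J$, and take a basis that gives a
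TD-TD form. The map $J$ sends each Hessenberg flag to one with the same slopes.
For the $q$-Racah type it therefore fixes every Hessenberg flag, by Lemma \ref{lem:flagsI}.
For the Bannai/Ito type, $J$ commutes with $C=A^*A+AA^*$, which is diagonal in our basis
with distinct entries. In both cases $J$ is diagonal, so $a_i=-a_i$ and $b_i=-b_i$.
\end{proofof}

\begin{note}
A Leonard pair of $q$-Racah type that is isomorphic to its opposite has $h=-\mu$ and
$h^*=-\mu^*$. Comparing slopes shows that, up to reversal and transposition, the families in
\cite[Propositions 7.3, 7.4, 7.5]{N:zero} are the cases of
Propositions \ref{prop:compact}, \ref{prop:triple}(i), \ref{prop:sym} with these parameters.
The last of them is left without a conceptual explanation in \cite{N:zero}.
We see that it is the orthogonalization of $v,Av,\ldots,A^dv$ for a generator $v$ of a
Hessenberg flag. We also see why it requires even $d$. Here $g_{d-j}=g_j$ and
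$\th_{d-j}=-\th_j$, so for odd $d$ the terms of $D_1=M_0$ cancel in pairs; that is, $v$ is
isotropic.
\end{note}

\begin{proofof}{Corollary \ref{cor:LBTD}}
By Sections \ref{sec:construct}, \ref{sec:Kraw} and \ref{sec:proofmain}, a Hessenberg flag
exists exactly when the type is not one of the six.
A basis giving an LB-TD form yields the Hessenberg flag $F$ in \eqref{eq:basisflags}.
Conversely, let $v$ generate a Hessenberg flag $F$, and put
$e_i=(A-\th_{i-1}I)\cdots(A-\th_0I)v$. In this basis $A$ is lower bidiagonal with
subdiagonal entries $1$. Moreover $e_0,\ldots,e_i$ span $F_i$, while $e_i,\ldots,e_d$ span
$E_iV+\cdots+E_dV$. In each of these two chains, $A^*$ maps every proper member into the
next larger one but not into itself. So $A^*$ is irreducible tridiagonal.
\end{proofof}

\medskip\noindent
{\small
{\bf Keywords.} Leonard pair, tridiagonal matrix, flag, Askey--Wilson relations,
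Hankel determinant
\\
{\bf 2020 Mathematics Subject Classification.} 15A21, 05E30, 33C45, 33D45
}

\end{document}
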